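\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\Con}{\mathbf{Con}}
\newcommand{\VV}{\boldsymbol{V}}
\newcommand{\Sub}{\boldsymbol{S}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title{Finite Bases for Semidistributive Congruence Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the congruence variety of Polin's variety is defined by two
identities in five variables. This solves J\'onsson's problem on finitely based
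congruence varieties. We also give a second finitely based example, and
infinitely many congruence varieties between the two that have no finite basis.
\end{abstract}

\maketitle

\section{Introduction}

For a variety $\mathscr V$ of algebras, write $\Con(\mathscr V)$ for the class
of congruence lattices of its members. The lattice variety
$\VV\,\Con(\mathscr V)$ that this class generates is the \emph{congruence
variety} of $\mathscr V$, a notion going back to Nation~\cite{Nation}. Three
congruence varieties are obviously finitely based: the trivial variety, the
distributive lattices, and all lattices. J\'onsson asked whether there is any
other; see \cite[\S1]{FL} for the problem and \cite{Jonsson} for background.

The known results rule out large classes of candidates. Recall that a lattice is
\emph{join semidistributive} if $x\join y=x\join z$ implies
$x\join y=x\join(y\meet z)$, and \emph{semidistributive} if both it and its dual
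have this property.

\begin{theorem}[{Freese \cite[Theorem 4]{Freese}}]\label{thm:F}
Every finitely based modular congruence variety is distributive.
\end{theorem}

\begin{theorem}[{Freese and Lipparini \cite[Theorem 1.2]{FL}}]\label{thm:FL}
If the congruence variety of $\mathscr V$ is finitely based and is not the
variety of all lattices, then every lattice in $\Con(\mathscr V)$ is
semidistributive.
\end{theorem}

We solve the problem by showing that the case left open by
Theorem~\ref{thm:FL} does contain new examples. Let $\mathscr P$ be Polin's
variety~\cite{Polin}, the first variety found to satisfy a nontrivial congruence
identity without being congruence modular. Consider the lattice identities
\begin{align}
p\meet\bigl(x\join(t\meet(y\join z))\bigr)
  &\le x\join(t\meet y)\join(t\meet z)\join(p\meet t),\tag{E1}\label{E1}\\
p\meet\bigl(x\join(t\meet(y\join z))\bigr)
  &\le z\join\bigl(p\meet(x\join y\join(t\meet z))\bigr).\tag{E2}\label{E2}
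\end{align}

\begin{theorem}\label{thm:polin}
The following are equivalent for a lattice $\alg L$.
\begin{enumerate}[\quad\normalfont(1)]
\item $\alg L$ lies in the congruence variety of $\mathscr P$.
\item $\alg L$ satisfies \eqref{E1} and \eqref{E2}.
\item $\alg L$ embeds into the congruence lattice of a member of $\mathscr P$.
\end{enumerate}
In particular, there is a finitely based congruence variety that is neither
distributive nor the variety of all lattices.
\end{theorem}

So the conclusion of Theorem~\ref{thm:FL} cannot be strengthened to
distributivity. Our second theorem gives another finitely based example, and it
shows that the converse of Theorem~\ref{thm:FL} fails. In \S\ref{sec:prelim} we
define finitely generated varieties
$\mathscr P=\mathscr P_1,\mathscr P_2,\dots,\mathscr P_\infty$. Put
$\mathscr K_n=\VV\,\Con(\mathscr P_n)$.

\begin{theorem}\label{thm:chain}
For $1\le n\le\infty$ the lattices in $\Con(\mathscr P_n)$ are semidistributive.
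The varieties $\mathscr K_1\subset\mathscr K_2\subset\cdots$ form a strictly
increasing chain with join $\mathscr K_\infty$. Moreover,
\begin{enumerate}[\quad\normalfont(1)]
\item $\mathscr K_\infty$ is the variety of lattices defined by \eqref{E1};
\item $\mathscr K_n$ is not finitely based for $2\le n<\infty$.
\end{enumerate}
\end{theorem}

The closest earlier work on $\mathscr P$ is that of Day and Freese~\cite{DF}.
They described the congruences of its members and proved that every nonmodular
congruence variety contains $\VV\,\Con(\mathscr P)$. Together with
Theorem~\ref{thm:polin}, their result has the following consequence.

\begin{corollary}
For a lattice identity $\epsilon$, every variety whose congruence lattices
satisfy $\epsilon$ is congruence modular if and only if $\epsilon$ is not a
consequence of \eqref{E1}, \eqref{E2} and the lattice axioms.
\end{corollary}

Here is the plan of the proofs. In \S\ref{sec:id} we verify the two identities
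and show that \eqref{E1} lets the largest distributive quotient of a lattice
control its joins. In \S\ref{sec:rep} we build a member of $\mathscr P_n$ from a
family of filters of a lattice. Suitable filters are supplied by \eqref{E1} and
\eqref{E2} in \S\ref{sec:polin}, and by \eqref{E1} alone in \S\ref{sec:infty}.
In \S\ref{sec:nfb} we construct lattices outside $\mathscr K_n$ whose
sublattices with few generators lie inside. This last strategy is also the one
behind Theorems \ref{thm:F} and~\ref{thm:FL}, although our lattices are
different. Herrmann~\cite{Herrmann} surveys it and traces it to K.~Baker.

\section{Preliminaries}\label{sec:prelim}

Filters and ideals are nonempty but need not be proper, and $\down a$ is the
principal ideal generated by $a$. Symmetric difference in a Boolean algebra is
written $\oplus$. We use the standard consequence of the Pixley--Wille algorithm
\cite{Pixley,Wille} that a lattice identity holds in $\Con(\mathscr V)$ as soon
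as it holds in the congruence lattices of the finitely generated free algebras
of $\mathscr V$.

\subsection*{The varieties $\mathscr P_n$}
Let $\alg D$ be a bounded distributive lattice, possibly with further
operations, and let $\alg B$ be a Boolean algebra. Let $\alg D\ltimes\alg B$ be
the algebra on $D\times B$ with operations
\begin{gather*}
\la a,s\ra+\la b,s'\ra=\la a\join b,s\join s'\ra,\qquad
\neg\la a,s\ra=\la a,\neg s\ra,\\
f(\la a_1,s_1\ra,\dots,\la a_k,s_k\ra)=\la f(a_1,\dots,a_k),0\ra,
\end{gather*}
where $f$ runs over the basic operations of $\alg D$, including
$\meet,\join,0,1$. Suppose that $S(a)$, $a\in D$, are subalgebras of $\alg B$
with $S(a)\subseteq S(b)$ for $a\le b$. Then $\{\la a,s\ra:s\in S(a)\}$ is a
subalgebra of $\alg D\ltimes\alg B$, denoted $\alg D[S]$. Every subalgebra that
projects onto $D$ has this form, because $\la a,s\ra\meet\la a,s\ra=\la a,0\ra$
and $\la a,s\ra+\la b,0\ra=\la b,s\ra$ for $a\le b$.

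Let $1\le n<\infty$. For $1\le j\le n$, let $\alg E_j$ be the two-element
bounded lattice with additional unary operations $f_1,\dots,f_n$, where
\[
f_i(x)=1\ \text{ if } j<i,\qquad f_i(x)=\neg x\ \text{ if } j=i,\qquad
f_i(x)=0\ \text{ if } j>i.
\]
For $n=\infty$ use instead the single algebra $\alg E_1$, the two-element
bounded lattice with no additional operations. In either case let $\mathscr D_n$
be the class of algebras embeddable in finite products of the $\alg E_j$, and
let $\mathscr P_n$ be the variety generated by the algebras
$\alg E_j\ltimes\alg 2$.

Since
$\alg D\ltimes\alg B\cong(\alg D\ltimes\alg 1)\times(\alg 1\ltimes\alg B)$,
every $\alg D[S]$ with $\alg D\in\mathscr D_n$ lies in $\mathscr P_n$. Each
finitely generated free algebra of $\mathscr P_n$ embeds in a finite product of
the generating algebras, and so has this form. Hence \emph{$\mathscr K_n$ is
generated by the lattices $\Con(\alg D[S])$ with $\alg D\in\mathscr D_n$.} On
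$\alg E_1,\dots,\alg E_n$ the operation $f_{n+1}$ would be the constant $1$.
Thus $\mathscr P_n$ is term equivalent to a subvariety of $\mathscr P_{n+1}$,
and $\mathscr K_n\subseteq\mathscr K_{n+1}$.

The class $\mathscr D_1$ consists of the finite Boolean algebras, and
$\mathscr P_1$ is term equivalent to Polin's variety. Indeed, after dualizing
the order, the algebras of \cite{Polin,DF} are defined like $\alg D[S]$, with
$\alg D$ any Boolean algebra and with compatible homomorphisms $S(a)\to S(b)$ in
place of inclusions. Such a system is a quotient of a system of inclusions: at
$b$, take the free Boolean algebra on the disjoint union of the $S(a)$,
$a\le b$. The idea of modifying Polin's construction is not new; see for
instance Kearnes and Valeriote~\cite{KV}.

\subsection*{Congruences}
From now on $\alg D$ is finite. For $\delta\in\Con(\alg D)$, let $a\cdot\delta$
be the largest element of the $\delta$-class of $a$. The map
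$a\mapsto a\cdot\delta$ is a closure operator. For $\theta\in\Con(\alg D[S])$
put
\[
\overline\theta=\{\la a,b\ra:\la a,0\ra\mathrel\theta\la b,0\ra\},\qquad
\theta_a=\{s\in S(a):\la a,s\ra\mathrel\theta\la a,0\ra\}.
\]
Then $\overline\theta$ belongs to the distributive lattice $\Con(\alg D)$, and
$\theta_a$ belongs to the distributive lattice of ideals of $S(a)$. The next
lemma adapts the description of congruences in~\cite{DF}.

\begin{lemma}\label{lem:con}
Let $\theta,\psi\in\Con(\alg D[S])$.
\begin{enumerate}[\quad\normalfont(i)]
\item If $a\le b$ then $\theta_a\subseteq\theta_b$. If also
$a\mathrel{\overline\theta}b$, then $\theta_a=S(a)\cap\theta_b$.
\item $\la a,s\ra\mathrel\theta\la b,s'\ra$ if and only if
$a\mathrel{\overline\theta}b$ and $s\oplus s'\in\theta_{a\cdot\overline\theta}$.
Hence $\theta\le\psi$ if and only if $\overline\theta\le\overline\psi$ and
$\theta_a\subseteq\psi_a$ for all $a$.
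\item Let $\delta\in\Con(\alg D)$, and let $J_a$ be ideals of $S(a)$ with
$J_a\subseteq J_b$ for $a\le b$. Relate $\la a,s\ra$ to $\la b,s'\ra$ when
$a\mathrel\delta b$ and $s\oplus s'\in J_{a\cdot\delta}$. This is a congruence
$\chi$, with $\overline\chi=\delta$ and $\chi_a=S(a)\cap J_{a\cdot\delta}$.
\item The map $\theta\mapsto\overline\theta$ is a lattice homomorphism,
$(\theta\meet\psi)_a=\theta_a\cap\psi_a$, and
\[
(\theta\join\psi)_a=S(a)\cap(\theta_b\join\psi_b),\quad\text{where }
b=a\cdot(\overline\theta\join\overline\psi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion in (i) follows by adding $\la b,0\ra$. If $a\le b$ and
$a\mathrel{\overline\theta}b$, then for $s\in S(a)$
\begin{equation}\label{eq:move}
\la a,s\ra=\la a,s\ra+\la a,0\ra\mathrel\theta\la a,s\ra+\la b,0\ra=\la b,s\ra,
\end{equation}
which gives the rest of (i). If $\la a,s\ra\mathrel\theta\la b,s'\ra$, then the
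term $x\meet x$ shows that $a\mathrel{\overline\theta}b$. Moving both elements
to the fiber over $a\cdot\overline\theta$ by \eqref{eq:move} gives (ii).

The relation in (iii) is an equivalence relation, and it clearly respects $\neg$
and the operations $f$. It respects $+$ because
$(s\join s'')\oplus(s'\join s'')\le s\oplus s'$ and
$J_{a\cdot\delta}\subseteq J_{(a\join c)\cdot\delta}$.

In (iv) the statements about meets are clear. For joins, apply (iii) with
$\delta=\overline\theta\join\overline\psi$ and $J_a=\theta_a\join\psi_a$. By (i)
and (ii), $\chi$ contains $\theta$ and $\psi$ and is contained in
$\theta\join\psi$.
\end{proof}

If $\alg D$ is Boolean then $a\cdot\delta=a\join(0\cdot\delta)$, and
\begin{equation}\label{eq:bool}
(a\cdot\gamma)\cdot\delta=a\cdot(\gamma\join\delta).
\end{equation}

\subsection*{Words}
Let $Q$ be a finite alphabet. For $Z\subseteq Q$, let $Z^*$ be the set of words
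over $Z$, including the empty word $\varepsilon$. A \emph{subword} is obtained
by deleting letters in arbitrary positions. Comparing words through their short
subwords, as we shall do, is the idea underlying Simon's piecewise testable
languages~\cite{Simon}. The next lemma replaces \eqref{eq:bool} when $n>1$.

\begin{lemma}\label{lem:subword}
Let $\alg D\in\mathscr D_n$ with $n<\infty$, and let $\gamma_q\in\Con(\alg D)$
for $q\in Q$. Let words act on $D$ from left to right by
$a\cdot q=a\cdot\gamma_q$. If every subword of $v$ of length at most $n$ is a
subword of $v'$, then $a\cdot v\le a\cdot v'$ for all $a\in D$.
\end{lemma}

\begin{proof}
Let $e$ be join irreducible, with lower cover $e_*$. Some homomorphism
$\pi\colon\alg D\to\alg E_i$ separates $e$ from $e_*$, and then $\pi(a)=1$ if
and only if $a\ge e$. Let $e'<e$ be join irreducible, with corresponding map
$\pi'\colon\alg D\to\alg E_{i'}$. Then $\pi(a)=1$ implies $\pi'(a)=1$. Taking
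$a=f_i(0)$ gives $i'\le i$, and taking $a=f_i(e')$ excludes $i'=i$. Define the
\emph{height} of $e$ to be the largest size of a chain of join irreducibles with
top $e$. We have shown that all heights are at most $n$.

Let $C_q$ be the set of join irreducibles $e$ with $e\mathrel{\gamma_q}e_*$. As
in any finite distributive lattice, $e\le b\cdot q$ if and only if each join
irreducible $e'\le e$ lies below $b$ or in $C_q$. We prove the following by
induction on $k$, for all $v$ and $v'$: if the subwords of $v$ of length at most
$k$ are subwords of $v'$, then every join irreducible $e\le a\cdot v$ of height
at most $k$ lies below $a\cdot v'$. The case $k=n$ is the lemma.

The case $k=0$ is vacuous. Let $k>0$; we may assume $e\nleq a$. Write
$v=v_1qv_2$ with $e\le a\cdot v_1q$ and $e\nleq a\cdot v_1$, so that $e\in C_q$.
Write $v'=v_1'qv_2'$, displaying the last occurrence of $q$. If $u$ is a subword
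of $v_1$ of length less than $k$, then $uq$ is a subword of $v'$, so $u$ is a
subword of $v_1'$. Each join irreducible $e'<e$ lies in $C_q$ or below
$a\cdot v_1$. In the latter case it lies below $a\cdot v_1'$ by induction. Hence
$e\le a\cdot v_1'q\le a\cdot v'$.
\end{proof}

For $1\le N<\infty$, let $\alg D_N(Q)$ be the lattice, under inclusion, of all
prefix-closed sets of words of length at most $N$ that contain $\varepsilon$.
Characteristic functions identify it with a sublattice of $\prod_u\alg E_{|u|}$,
where $u$ runs over the nonempty words of length at most $N$. It is a
subalgebra, since $f_i(a)$ consists of the words of length less than $i$ and the
words of length $i$ outside $a$. Thus $\alg D_N(Q)\in\mathscr D_N$, and its
bounded lattice reduct is in $\mathscr D_\infty$.

For $Z\subseteq Q$, let $\delta_Z$ relate two sets when all words in their
symmetric difference end with a letter of $Z$. This is the kernel of a
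projection, and so a congruence. The element $a\cdot Z:=a\cdot\delta_Z$ consists
of the words of length at most $N$ in $aZ^*$. The map $Z\mapsto\delta_Z$ clearly
preserves meets. It preserves joins because $a\cdot(Z\cup W)$ is reached from
$a$ by applying $Z$ and $W$ alternately. For a sequence
$\vec Z=(Z_1,\dots,Z_k)$ put
\[
[\vec Z]=Z_1^*Z_2^*\cdots Z_k^*.
\]
Then $0\cdot\vec Z:=0\cdot Z_1\cdots Z_k$ consists of the words of length at
most $N$ in $[\vec Z]$. We identify $\alg D_1(Q)$ with the Boolean algebra
$\alg 2^Q$, in which $W\cdot Z=W\cup Z$.

\section{The identities \eqref{E1} and \eqref{E2}}\label{sec:id}

\begin{lemma}\label{lem:sound}
Every $\mathscr K_n$, $1\le n\le\infty$, satisfies \eqref{E1}, and
$\mathscr K_1$ satisfies \eqref{E2}.
\end{lemma}

\begin{proof}
Let $p,x,t,y,z\in\Con(\alg D[S])$ with $\alg D\in\mathscr D_n$. Let $\lambda$ be
the common left side of the identities, and let $\rho$ be the right side under
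consideration. Both identities hold in distributive lattices, so
$\overline\lambda\le\overline\rho$. By Lemma~\ref{lem:con}, which we use
throughout, it remains to show that $\lambda_a\subseteq\rho_a$ for $a\in D$.

For \eqref{E1}, put $t'=t\meet(y\join z)$ and $b=a\cdot\overline\rho$. By
distributivity $\overline x\join\overline{t'}\le\overline\rho$, so
$b\cdot(\overline x\join\overline{t'})=b$. Therefore
\[
\lambda_a\subseteq\lambda_b=p_b\cap(x_b\join t'_b)
\subseteq x_b\join(p_b\cap t_b)\subseteq\rho_b,
\]
and $\lambda_a\subseteq S(a)\cap\rho_b=\rho_a$.

For \eqref{E2}, let $\alg D$ be Boolean. Put $\mu=x\join y\join(t\meet z)$,
$b=a\cdot\overline z$ and $c=b\cdot\overline\mu$. By \eqref{eq:bool},
$c=a\cdot(\overline x\join\overline y\join\overline z)$, and so
\[
\lambda_c\subseteq x_c\join(t_c\cap(y_c\join z_c))\subseteq\mu_c.
\]
Hence $\lambda_a\subseteq p_b\cap\mu_c=p_b\cap\mu_b\subseteq\rho_b$. Since
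$a\mathrel{\overline\rho}b$, we again get $\lambda_a\subseteq\rho_a$.
\end{proof}

For a lattice $\alg L$, let $\kappa$ be the least congruence with distributive
quotient. Write $u\le_\kappa v$ for $u/\kappa\le v/\kappa$.

\begin{lemma}\label{lem:kappa}
Suppose that $\alg L$ satisfies \eqref{E1}.
\begin{enumerate}[\quad\normalfont(i)]
\item If $t\le_\kappa x$, then $p\meet(x\join t)\le x\join(p\meet t)$.
\item If $u\join v\le_\kappa x$, then
$p\meet(u\join v)\le x\join(p\meet u)\join(p\meet v)$.
\item $\alg L$ is join semidistributive.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $c=p\meet(x\join t)$ and $d=x\join(p\meet t)$. Write $u\sqsubseteq v$
if, for all $w\le t$ and all $e\ge d$,
\[
c\le e\join(w\meet u)\quad\text{implies}\quad c\le e\join(w\meet v).
\]
This is a quasi-order containing $\le$. For such $w$ and $e$ we have
$c\meet w\le p\meet t\le e$, so \eqref{E1} shows that
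\begin{equation}\label{eq:split}
c\le e\join(w\meet(y\join z))\quad\text{implies}\quad
c\le e\join(w\meet y)\join(w\meet z).
\end{equation}
Let $u\sqsubseteq v$ and $s\in L$. Replacing $w$ by $w\meet s$ gives
$u\meet s\sqsubseteq v\meet s$. Applying \eqref{eq:split}, and then
$u\sqsubseteq v$ with $e\join(w\meet s)$ in place of $e$, gives
$u\join s\sqsubseteq v\join s$. Finally, \eqref{eq:split} with $w\meet s$ in
place of $w$ gives $s\meet(y\join z)\sqsubseteq(s\meet y)\join(s\meet z)$.

Thus the equivalence relation associated with $\sqsubseteq$ is a congruence with
distributive quotient, and it contains $\kappa$. In particular
$t\sqsubseteq t\meet x$. Since $c\le d\join t$, taking $w=t$ and $e=d$ yields
$c\le d\join(t\meet x)=d$.

(ii) Put $x'=x\join(p\meet v)$. Two applications of (i) give
$p\meet(x\join u\join v)\le p\meet(x'\join u)\le x'\join(p\meet u)$.

(iii) Let $x\join y=x\join z$ and put $x'=x\join(y\meet z)$. Then
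$y\le_\kappa x'$, so (i) gives $z=z\meet(x'\join y)\le x'$. Hence
$x\join z=x'$.
\end{proof}

The operation $+$ is a semilattice operation in $\mathscr P_n$, and congruence
lattices of semilattices are meet semidistributive~\cite{Papert}. With Lemmas
\ref{lem:sound} and~\ref{lem:kappa}(iii), this proves the first assertion of
Theorem~\ref{thm:chain}.

Now let $\alg L$ be finitely generated, and hence bounded. An induction on terms
shows that each prime filter is generated by the meet of the generators it
contains. Hence the set $Q$ of nonzero join prime elements is finite, and
\[
Z(x)=\{q\in Q:q\le x\}
\]
defines a homomorphism $Z\colon\alg L\to\alg 2^Q$ with kernel $\kappa$. For
$W\subseteq Q$, call a filter $F$ \emph{$W$-prime} if
\[
u\join v\in F\ \text{ and }\ Z(u\join v)\subseteq W
\quad\text{imply}\quad u\in F\ \text{ or }\ v\in F.
\]
This property persists when $W$ is made smaller, and the filter $L$ has it for
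every $W$.

\begin{lemma}\label{lem:max}
Let $\alg L$ be a finitely generated lattice satisfying \eqref{E1}. A filter $G$
that is maximal among those omitting $x$ is $Z(x)$-prime.
\end{lemma}

\begin{proof}
Let $u,v\notin G$ and $Z(u\join v)\subseteq Z(x)$. By maximality some $p\in G$
has $p\meet u\le x$ and $p\meet v\le x$. Lemma~\ref{lem:kappa}(ii) gives
$p\meet(u\join v)\le x$, so $u\join v\notin G$.
\end{proof}

\section{From filters to congruences}\label{sec:rep}

Let $\alg L$ be a lattice, let $\alg D\in\mathscr D_n$, and let
$\delta\colon\alg L\to\Con(\alg D)$ be a homomorphism. Abbreviate
$a\cdot\delta(x)$ to $a\cdot x$. A \emph{thread} is an order-preserving map from
$D$ to the filters of $\alg L$, ordered by inclusion.

Fix a set $\Omega$ of threads. Let $S(a)$ be the Boolean algebra of those
$s\subseteq\Omega$ for which membership of $\sigma$ in $s$ depends only on the
restriction of $\sigma$ to $\down a$. This gives an algebra
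$\alg D[S]\in\mathscr P_n$. For $x\in L$, the ideals
\[
J^x_a=\{s\in S(a):x\in\sigma(a)\text{ for all }\sigma\in s\}
\]
increase with $a$. Let $\theta^x$ be the congruence that
Lemma~\ref{lem:con}(iii) associates with $\delta(x)$ and these ideals.

Call $a\in D$ \emph{regular} if the following hold for all $\sigma\in\Omega$ and
$x,y\in L$.
\begin{enumerate}[\quad(R1)]
\item If $b=a\cdot(x\join y)$ and $x\join y\in\sigma(b)$, then $x\in\sigma(b)$
or $y\in\sigma(b)$.
\item If $x\notin\sigma(a)$, then some $\tau\in\Omega$ agrees with $\sigma$ on
$\down a$ and has $x\notin\tau(a\cdot x)$.
\end{enumerate}
Call $a$ \emph{$d$-regular} if all elements $a\cdot x_1\cdots x_j$ with
$0\le j\le d$ and $x_i\in L$ are regular. In the next lemma, variables are terms
of depth $0$.

\begin{lemma}\label{lem:rep}
With this notation the following hold.
\begin{enumerate}[\quad\normalfont(i)]
\item Suppose that $0$ is $d$-regular and that $g,h$ are lattice terms of depth
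at most $d$. If some $\sigma\in\Omega$ has $g(x_1,\dots,x_k)\in\sigma(0)$ and
$h(x_1,\dots,x_k)\notin\sigma(0)$, then
$g(\theta^{x_1},\dots,\theta^{x_k})\nleq h(\theta^{x_1},\dots,\theta^{x_k})$.
\item If all elements of $D$ are regular, then $x\mapsto\theta^x$ is a lattice
homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $J^{x\meet y}_a=J^x_a\cap J^y_a$. If $a$ is regular and
$b=a\cdot(x\join y)$, then also
\begin{equation}\label{eq:J}
S(a)\cap J^x_{a\cdot x}=J^x_a,\qquad J^x_b\join J^y_b=J^{x\join y}_b.
\end{equation}
For the first equation, suppose that $s\in S(a)$ contains a thread $\sigma$ with
$x\notin\sigma(a)$. Then $s$ contains the thread $\tau$ of (R2), so
$s\notin J^x_{a\cdot x}$. For the second, (R1) expresses $s\in J^{x\join y}_b$
as the union of $\{\sigma\in s:x\in\sigma(b)\}\in J^x_b$ and
$\{\sigma\in s:y\in\sigma(b)\}\in J^y_b$. The other inclusions are immediate.

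For a term $g$ write $g(\vec x)=g(x_1,\dots,x_k)$ and
$\Theta_g=g(\theta^{x_1},\dots,\theta^{x_k})$. By Lemma~\ref{lem:con}(iv),
$\overline{\Theta_g}=\delta(g(\vec x))$. We claim that
\begin{equation}\label{eq:truth}
(\Theta_g)_a=J_a^{g(\vec x)}
\quad\text{if $g$ has depth at most $d$ and $a$ is $d$-regular.}
\end{equation}
For a variable this is the first equation of \eqref{eq:J}, and the induction
step for meets is clear. Let $g=g_1\join g_2$, $x=g_1(\vec x)$ and
$y=g_2(\vec x)$. Then $b=a\cdot(x\join y)$ is $(d-1)$-regular. By
Lemma~\ref{lem:con}(iv), induction and \eqref{eq:J},
\[
(\Theta_g)_a=S(a)\cap(J^x_b\join J^y_b)=S(a)\cap J^{x\join y}_b
=J^{x\join y}_a.
\]

In (i), the set of threads in $\Omega$ that agree with $\sigma$ at $0$ therefore
lies in $(\Theta_g)_0$ but not in $(\Theta_h)_0$. For (ii), apply
\eqref{eq:truth} to a variable and to the meet and join of two variables, and
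use Lemma~\ref{lem:con}(ii).
\end{proof}

We shall verify (R2) with the following construction. Given a thread $\sigma$
and a filter $G\supseteq\sigma(a)$ omitting $x$, put
\begin{equation}\label{eq:tau}
\tau(b)=\begin{cases}
\sigma(b)&\text{if } b\le a,\\
G&\text{if } b\le a\cdot x\text{ and } b\nleq a,\\
L&\text{if } b\nleq a\cdot x.
\end{cases}
\end{equation}
Then $\tau$ is a thread that agrees with $\sigma$ on $\down a$, and
$x\notin\tau(a\cdot x)$. Only $\tau\in\Omega$ will need to be checked.

\section{Proof of Theorem~\ref{thm:polin}}\label{sec:polin}

Let $\alg L$ be a finitely generated lattice satisfying \eqref{E1} and
\eqref{E2}, with $Q$ and $Z$ as in \S\ref{sec:id}. Fix $p\in L$, and let $M$ be
a proper prime ideal of the lattice $\down p$. Then
\[
F_M=\{x\in L:p\meet x\notin M\}
\]
is a filter of $\alg L$ containing $p$. Call $z\in L$ \emph{idle at $M$} if
$z\join c\notin F_M$ for all $c\in M$. Every element of $M$ is idle, and no idle
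element lies in $F_M$. We use \eqref{E2} only through the following rule: if $z$
is idle at $M$, then
\begin{equation}\label{eq:rule}
x\join(t\meet(y\join z))\in F_M\quad\text{implies}\quad
x\join y\join(t\meet z)\in F_M.
\end{equation}
Indeed, otherwise $c=p\meet(x\join y\join(t\meet z))$ would lie in $M$, while
\eqref{E2} would give $z\join c\in F_M$. Put
\[
T(M)=\{q\in Q: q\in F_M\text{ or $q$ is idle at }M\}.
\]

\begin{lemma}\label{lem:prime}
The filter $F_M$ is $T(M)$-prime.
\end{lemma}

\begin{proof}
We first show that the idle elements form an ideal. They form a down-set
containing $0$. Let $y$ and $z$ be idle, and suppose $y\join c\join z\in F_M$
for some $c\in M$. Rule \eqref{eq:rule}, with $x=0$ and $t=p$, gives
$y\join c\join(p\meet z)\in F_M$. This is impossible, because
$c\join(p\meet z)\in M$.

Now let $u,v\notin F_M$ and $Z(u\join v)\subseteq T(M)$. Each $q\in Z(u\join v)$
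lies below $u$ or $v$, so it is outside $F_M$ and hence idle. Thus
$x=\bigvee Z(u\join v)$ is idle. Since $u\join v\le_\kappa x$,
Lemma~\ref{lem:kappa}(ii) gives
\[
p\meet(u\join v)\le x\join(p\meet u)\join(p\meet v)\notin F_M.
\]
Hence $u\join v\notin F_M$.
\end{proof}

\begin{lemma}\label{lem:extend}
If $x\notin F_M$, then $\down p$ has a prime ideal $M'\subseteq M$ such that
$x\notin F_{M'}$ and $T(M)\cup Z(x)\subseteq T(M')$.
\end{lemma}

\begin{proof}
Consider the ideals of $\down p$ all of whose elements $c$ satisfy
$x\join c\notin F_M$. The ideal $\{0\}$ is one of them, and by Zorn's lemma
there is a maximal one, $M'$. Clearly $M'\subseteq M$. By maximality, for
$u\le p$,
\begin{equation}\label{eq:maximal}
u\notin M'\quad\text{if and only if}\quad
x\join c\join u\in F_M\text{ for some }c\in M'.
\end{equation}

To see that $M'$ is prime, let $u,v\in\down p\setminus M'$. Choose $c\in M'$
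such that, with $y=x\join c$, both $y\join u$ and $y\join v$ lie in $F_M$. By
\eqref{eq:maximal} it suffices to show that $y\join(u\meet v)\in F_M$. This is
clear if $u,v\in F_M$, so by symmetry assume $v\in M$. Then $v$ is idle at $M$.
If $u\in F_M$, apply \eqref{eq:rule} to $u\meet(y\join v)\in F_M$. Otherwise
$u\in M$, and $u$ is idle too. In that case \eqref{eq:rule}, applied to
$(y\join u)\meet(y\join v)\in F_M$, gives $y\join(v\meet(y\join u))\in F_M$. A
second application, now with $z=u$, gives $y\join(u\meet v)\in F_M$.

Next let $c\in M'$ and $u=p\meet(x\join c)$. For all $c'\in M'$ we have
$x\join c'\join u\le x\join c'\join c\notin F_M$, so $u\in M'$. Thus $x$ is idle
at $M'$. It follows that $x\notin F_{M'}$ and $Z(x)\subseteq T(M')$.

Finally let $q\in T(M)$. If $q\in F_{M'}$ then $q\in T(M')$. Otherwise
$p\meet q\in M'\subseteq M$, so $q\notin F_M$ and $q$ is idle at $M$. Suppose
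that $q$ is not idle at $M'$. Then $p\meet(c\join q)\notin M'$ for some
$c\in M'$. By \eqref{eq:maximal}, some $c'\in M'$ has
\[
x\join c'\join(p\meet(c\join q))\in F_M.
\]
Now \eqref{eq:rule} gives $x\join c'\join c\join(p\meet q)\in F_M$. Since
$c'\join c\join(p\meet q)\in M'$, this contradicts the choice of $M'$. Hence
$q\in T(M')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polin}]
Clearly (3) implies (1), and (1) implies (2) by Lemma~\ref{lem:sound}. Assume
(2), and suppose first that $\alg L$ is finitely generated. Apply
\S\ref{sec:rep} with $\alg D=\alg 2^Q$ and $\delta(x)=\delta_{Z(x)}$, so that
$W\cdot x=W\cup Z(x)$. Let $\Omega$ consist of the threads $\sigma$ such that,
for each $W\subseteq Q$, either $\sigma(W)=L$, or $\sigma(W)=F_M$ for some $p$
and $M$ with $W\subseteq T(M)$.

By Lemma~\ref{lem:prime}, every $W$ satisfies (R1). For (R2), let
$x\notin\sigma(W)$. Then $\sigma(W)=F_M$ with $W\subseteq T(M)$. Take $M'$ from
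Lemma~\ref{lem:extend} and put $G=F_{M'}$ in \eqref{eq:tau}. Since
$W\cup Z(x)\subseteq T(M')$, we have $\tau\in\Omega$. Thus all elements are
regular, and $x\mapsto\theta^x$ is a homomorphism by Lemma~\ref{lem:rep}(ii).

Let $p\nleq x$. Choose an ideal $M$ of $\down p$ that is maximal among those
containing $p\meet x$ and omitting $p$. If $u,v\in\down p\setminus M$, then
$c\join u=c\join v=p$ for some $c\in M$. By Lemma~\ref{lem:kappa}(iii),
$c\join(u\meet v)=p$, so $u\meet v\notin M$. Hence $M$ is prime. The thread with
value $F_M$ at $\varnothing$ and $L$ elsewhere lies in $\Omega$, and $F_M$
contains $p$ but not $x$. By Lemma~\ref{lem:rep}(i), $\theta^p\nleq\theta^x$. So
our homomorphism is an embedding.

The general case follows by a standard ultraproduct argument; compare
\cite[\S1]{Herrmann}. In the algebras just used,
\begin{equation}\label{eq:five}
\theta\join\psi=\theta\circ\psi\circ\theta\circ\psi\circ\theta.
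\end{equation}
Indeed, let $\la a,s\ra$ and $\la b,s'\ra$ be related by $\theta\join\psi$, and
put $c=a\cdot(\overline\theta\join\overline\psi)$. By Lemma~\ref{lem:con}, some
$s''\in S(c)$ has $s\oplus s''\in\theta_c$ and $s''\oplus s'\in\psi_c$. Then
\eqref{eq:move} and \eqref{eq:bool} give
\[
\la a,s\ra\mathrel\theta\la a\cdot\overline\theta,s\ra\mathrel\psi\la c,s\ra
\mathrel\theta\la c,s''\ra\mathrel\psi\la b\cdot\overline\theta,s'\ra
\mathrel\theta\la b,s'\ra.
\]
Now let $\alg L$ be any lattice satisfying (2). For each finite nonempty
$Y\subseteq L$, take an embedding $x\mapsto\theta_Y^x$ as above of the
sublattice generated by $Y$ into $\Con(\alg A_Y)$. Form the ultraproduct
$\alg A\in\mathscr P$ of the $\alg A_Y$ by an ultrafilter containing all the
sets $\{Y:x\in Y\}$. Send $x$ to the ultraproduct of the relations $\theta^x_Y$,
which are defined for almost all $Y$. By \eqref{eq:five} and \L o\'s's theorem,
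this embeds $\alg L$ into $\Con(\alg A)$.

For the last sentence of the theorem, Lemma~\ref{lem:con} shows that
$\Con(\alg E_1\ltimes\alg 2)$ is the pentagon. On the other hand, \eqref{E1}
fails in $\alg M_3$ when $p=z$, $x=y$ and $t$ are the three atoms.
\end{proof}

\section{Proof of Theorem~\ref{thm:chain}(1)}\label{sec:infty}

Suppose that an inequality $g\le h$ fails at a tuple $\vec x$ in a lattice
$\alg L$ satisfying \eqref{E1}. We show that it fails in $\mathscr K_\infty$,
and also in $\mathscr K_N$ for some finite $N$. With Lemma~\ref{lem:sound}, this
proves both (1) and that $\mathscr K_\infty$ is the join of the $\mathscr K_N$.

We may assume that $\alg L$ is finitely generated, with $Q$ and $Z$ as in
\S\ref{sec:id}. Let $d$ bound the depths of $g$ and $h$. There are only finitely
many languages $[\vec Z]$ for which $\vec Z$ has at most $d+1$ terms. Choose $N$
so that, whenever one of them is not contained in another, some word of length
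less than $N$ witnesses this.

Apply \S\ref{sec:rep} with $\delta(x)=\delta_{Z(x)}$, taking for $\alg D$ either
$\alg D_N(Q)\in\mathscr D_N$ or its reduct in $\mathscr D_\infty$. Let $R$ be
the set of elements $0\cdot y_1\cdots y_j$ with $0\le j\le d$ and $y_i\in L$.
Let $\Omega$ consist of the threads $\sigma$ such that $\sigma(c\cdot y)$ is
$Z(y)$-prime for all $c\in R$ and $y\in L$.

Every $a\in R$ satisfies (R1) by definition. For (R2), let $x\notin\sigma(a)$.
Extend $\sigma(a)$ to a filter $G$ that is maximal among those omitting $x$, and
define $\tau$ by \eqref{eq:tau}. By Lemma~\ref{lem:max}, $G$ is $Z(x)$-prime. So
to prove $\tau\in\Omega$ it suffices to show that $Z(y)\subseteq Z(x)$ whenever
$c\in R$ and $b=c\cdot y$ satisfies $b\le a\cdot x$ and $b\nleq a$.

By the choice of $N$, some $u\in b\setminus a$ has length less than $N$. Let
$q\in Z(y)$. Then $uq\in b$ because $b\cdot y=b$, and $uq\notin a$ because $a$
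is prefix-closed. Thus $uq\in(a\cdot x)\setminus a$, which forces $q\in Z(x)$.

We have shown that $0$ is $d$-regular. Let $F$ be a filter containing
$g(\vec x)$ that is maximal among those omitting $h(\vec x)$. It is
$\varnothing$-prime by Lemma~\ref{lem:max}. Since $c\cdot y=0$ implies
$Z(y)=\varnothing$, the thread with value $F$ at $0$ and $L$ elsewhere lies in
$\Omega$. By Lemma~\ref{lem:rep}(i), $g\le h$ fails in $\Con(\alg D[S])$.\qed

\section{Proof of Theorem~\ref{thm:chain}(2)}\label{sec:nfb}

Fix $2\le n<\infty$ and let $m\ge2$. Take the alphabet
$Q=\{q_1,\dots,q_m,r_1,\dots,r_{n-1}\}$ and put $\beta=r_1\cdots r_{n-1}$. An
\emph{inversion} is a subword $q_jq_i$ with $i<j$. Let $\Lambda$ be the set of
words that either
\begin{itemize}
\item contain an inversion, or
\item contain all of $q_1,\dots,q_m$ and have $q_1\beta q_m$ as a subword.
\end{itemize}

For $\xi\subseteq Q^*$ and $Z\subseteq Q$ put
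\[
\xi/Z=\{u:wu\in\xi\text{ for some }w\in Z^*\}.
\]
This is a closure operator in $\xi$, and it is monotone in $Z$. Applying the
terms of a sequence $\vec Z$ in order gives
$\xi/\vec Z=\{u:wu\in\xi\text{ for some }w\in[\vec Z]\}$. Let $X$ be the set of
all languages $\Lambda/\vec Z$, ordered by inclusion.

Let $\alg L_m$ consist of the pairs $\la Z,I\ra$ such that $Z\subseteq Q$, $I$
is a possibly empty up-set of $X$, and $\xi/Z\in I$ implies $\xi\in I$ for
$\xi\in X$. Under the componentwise order this is a lattice. Meets are
componentwise, and
\begin{equation}\label{eq:join}
\la Z,I\ra\join\la W,J\ra
=\bigl\la Z\cup W,\ \{\xi\in X:\xi/(Z\cup W)\in I\cup J\}\bigr\ra.
\end{equation}

\begin{lemma}\label{lem:out}
$\alg L_m\notin\mathscr K_n$.
\end{lemma}

\begin{proof}
Put $\gamma=(r_{n-1}\cdots r_1)^{n-2}$ and
\[
v=q_1\beta q_2\cdots q_m,\qquad v'=\beta q_1\gamma q_2\cdots q_m\beta.
\]
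Every subword of $v$ of length at most $n$ is a subword of $v'$. This is clear
if it omits $q_1$, or if it omits all of $q_2,\dots,q_m$. Otherwise it uses at
most $n-2$ letters of $\beta$, and these form a subword of $\gamma$.

For $w\in Q^*$ define a term $h_w$ in the variables $p$, $z$ and $y_q$
($q\in Q$) by
\[
h_\varepsilon=(p\meet z)\join\bigvee_{q\in Q}(p\meet y_q),\qquad
h_{qw}=p\meet(y_q\join h_w).
\]
We show that $h_v\le h_{v'}$ holds in $\mathscr K_n$ and fails in $\alg L_m$.

Evaluate the terms in $\Con(\alg D[S])$ with $\alg D\in\mathscr D_n$, and let
$\zeta$ be the value of $h_\varepsilon$. Then $p\meet y_q\le\zeta\le h_w\le p$.
By distributivity, $\overline{h_w}=\overline\zeta$ for all $w$. Let letters act
on $D$ by $a\cdot q=a\cdot(\overline{y_q}\join\overline\zeta)$. With
$b=a\cdot q$, Lemma~\ref{lem:con} gives
\[
(h_{qw})_a=p_a\cap p_b\cap\bigl((y_q)_b\join(h_w)_b\bigr)=p_a\cap(h_w)_b.
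\]
By induction, $(h_w)_a=p_a\cap\zeta_{a\cdot w}$. Lemma~\ref{lem:subword} gives
$a\cdot v\le a\cdot v'$, so $(h_v)_a\subseteq(h_{v'})_a$ for all $a$. Hence
$h_v\le h_{v'}$.

In $\alg L_m$ take $p=\la\varnothing,X\ra$, $y_q=\la\{q\},\varnothing\ra$ and
$z=\la\varnothing,\{\xi:\varepsilon\in\xi\}\ra$. Regard a word $w$ as a sequence
of singletons, so that $[w]$ consists of the words obtained from $w$ by deleting
letters or repeating them in place. By \eqref{eq:join} and induction,
\[
h_w=\la\varnothing,\{\xi\in X:\xi\cap[w]\ne\varnothing\}\ra.
\]
Now $v\in\Lambda$. On the other hand, no word in $[v']$ has an inversion. Nor
does any have the subword $q_1\beta q_m$, since each of the $n-2$ decreasing
blocks of $\gamma$ can supply at most one letter of $\beta$. So
$\Lambda\cap[v']=\varnothing$, and $h_v\nleq h_{v'}$.
\end{proof}

\begin{lemma}\label{lem:in}
Let $\alg L$ be a sublattice of $\alg L_m$. Suppose that either $n<N<\infty$, or
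$N=n$ and $\alg L$ is generated by $k$ elements with $2^k<m$. Then
$\alg L\in\mathscr K_N$.
\end{lemma}

\begin{proof}
Call a sequence of subsets of $Q$ \emph{admissible} if its terms are first
coordinates of elements of $\alg L$. When $N=n$, the pigeonhole principle gives
$i<j$ such that the first coordinate of each generator contains both or neither
of $q_i,q_j$. The same then holds for each term of an admissible sequence.

Let $\alg D=\alg D_N(Q)$. We claim that, for $\xi\in X$ and admissible
$\vec Z,\vec W$,
\begin{equation}\label{eq:test}
0\cdot\vec Z\le0\cdot\vec W\quad\text{implies}\quad
\xi/\vec Z\subseteq\xi/\vec W.
\end{equation}
Write $\xi=\Lambda/\vec Y$ and let $u\in\xi/\vec Z$. Thus $w_0wu\in\Lambda$ for
some $w_0\in[\vec Y]$ and $w\in[\vec Z]$. Any finitely many words of $[\vec W]$
are subwords of a single word of $[\vec W]$. So the hypothesis gives
$w'\in[\vec W]$ having as subwords all words of length at most $N$ in
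$[\vec Z]$. These include the subwords of $w$ of length at most $N$. It suffices
to show that $w_0w'u\in\Lambda$.

Each subword of $w_0wu$ that uses at most $N$ letters from $w$ is a subword of
$w_0w'u$. Since $q_1\beta q_m$ has length $n+1$, only one case remains: $N=n$,
the word $w_0wu$ has no inversion and contains all of $q_1,\dots,q_m$, and
$q_1\beta q_m$ is a subword of $w$. In that case $q_j$ occurs in $w$. This is
clear for $j=m$, and for $1<j<m$ an occurrence in $w_0$ or $u$ would create an
inversion. Hence some term of $\vec Z$ contains $q_j$, and therefore $q_i$ as
well. So $q_jq_i\in[\vec Z]$, and $w'$ has an inversion. This proves
\eqref{eq:test}.

Suppose that $g\le h$ fails in $\alg L$ at $\vec x$. We must show that it fails
in $\mathscr K_N$. If it fails in the first coordinate, then it fails in the
two-element lattice and we are done. Otherwise choose $\xi\in X$ that lies in
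the second coordinate of $g(\vec x)$ but not in that of $h(\vec x)$. For
$\eta\in X$ with $\eta\supseteq\xi$, the sets
\[
F_\eta=\{\la Z,I\ra\in L:\eta\in I\}
\]
are filters of $\alg L$ that increase with $\eta$. For $a\in D$, let $\sigma(a)$
be the filter generated by all $F_{\xi/\vec Z}$ with $\vec Z$ admissible and
$0\cdot\vec Z\le a$. Then $\sigma$ is a thread, and \eqref{eq:test} gives
$\sigma(0\cdot\vec Z)=F_{\xi/\vec Z}$ for admissible $\vec Z$.

Apply \S\ref{sec:rep} with $\delta(\la Z,I\ra)=\delta_Z$ and
$\Omega=\{\sigma\}$. Each $0\cdot\vec Z$ with $\vec Z$ admissible is regular.
Indeed, (R1) follows from \eqref{eq:join} and the idempotence of
$\eta\mapsto\eta/(Z\cup W)$. Condition (R2) holds with $\tau=\sigma$, since
$\eta\notin I$ implies $\eta/Z\notin I$ for $\la Z,I\ra\in L$. So $0$ is
$d$-regular for every $d$. As $\sigma(0)=F_\xi$ contains $g(\vec x)$ but not
$h(\vec x)$, Lemma~\ref{lem:rep}(i) completes the proof.
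\end{proof}

Suppose that $\mathscr K_n$ had a finite basis, using at most $k$ variables.
Choose $m>2^k$. By Lemma~\ref{lem:in}, every $k$-generated sublattice of
$\alg L_m$ satisfies this basis, and hence so does $\alg L_m$. This contradicts
Lemma~\ref{lem:out} and proves (2).

The two lemmas also give $\alg L_m\in\mathscr K_{n+1}\setminus\mathscr K_n$ for
$n\ge2$. Finally $\mathscr K_1\ne\mathscr K_2$, since only the first is finitely
based. Thus the chain is strictly increasing, and Theorem~\ref{thm:chain} is
proved.\qed

\begin{remark}
These results do not classify the finitely based congruence varieties. We do not
know whether there are infinitely many, or whether all of them except the
variety of all lattices satisfy \eqref{E1}.
\end{remark}

\end{document}
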